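\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}

\title{Effective toroidal models of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a relatively bounded fibration, over a base of any dimension, has a birational flat toroidal model whose relative degree is bounded by an explicit polynomial in the degree of the general fibre. For models which are towers of split nodal curves, the bound is the exponential of a polynomial. Both types of growth are shown to be necessary.
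\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero. This paper is about the cost, measured by degree, of making a fibration toroidal.

Let $X$ be a $d$-dimensional variety, projective over a smooth curve $Z$, and let $D$ be a reduced divisor on $X$. Suppose that the general fibres of $X$ and $D$ have degree at most $r$. Birkar \cite[Theorem 1.1]{B} proved that, near any given point of $Z$, suitable alterations of $X$ and $Z$ make $(X,D)\to Z$ toroidal, with the degrees of the alterations and of the new fibres bounded by a number $r'(d,r)$. This is one of the tools of \cite{B2}. What matters is that $r'$ does not depend on how badly the fibres degenerate. Smooth models cannot have this property: every resolution of $xy=\tau^N$ has more than $N$ components over $\tau=0$. Birkar applies de Jong's theorem \cite{dJ} to universal families and uses Noetherian induction, and obtains no estimate for $r'$.

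Birational toroidalisation without bounds is proved in \cite{AK,ADK}, and functorially in \cite{ATW}. Using logarithmic geometry \cite{ATW,Qu}, Birkar and Qu \cite{BQ} construct birational toroidal models over curves whose general fibres are bounded, again without an explicit bound. For a single projective variety, Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite{BGMW} bound the degree of a log resolution by means of nested recursions whose depth grows with the dimension.

We remove the alterations and the restriction on the base from Birkar's theorem, and we determine the type of growth of $r'$, both with and without alterations.
\bigskip

{\textbf{\sffamily{Birational models.}}}
Let $X\to Z$ be a surjective projective morphism of relative dimension $n$, and let $A$ be very ample over $Z$. By \emph{coordinates} we mean a transcendence basis $t_1,\dots,t_n$ of $k(X)$ over $k(Z)$, each member of which is a ratio of two sections of $A$ on the generic fibre. Coordinates always exist. A \emph{toroidal tower} is a sequence
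$$
(X_n',D_n')\to \cdots \to (X_1',D_1')\to (X_0',D_0')
$$
of surjective projective toroidal morphisms with one-dimensional fibres. When $X_n'$ is an alteration of $X$, the tower is \emph{adapted} to the coordinates if each $t_j$ is the pullback of a morphism $X_j'\to\PP^1$. So an adapted tower also toroidalises a prescribed sequence of intermediate projections. Other terminology is recalled in Section 2.

\begin{thm}\label{t-main}
Let $d,r\in\N$. Assume that
\begin{itemize}
\item $(X,D)$ is a couple of dimension $d$,
\item $f\colon X\to Z$ is a surjective projective morphism of varieties, of relative dimension $n\ge 1$, and $Z_0\subsetneq Z$ is a closed subset,
\item $A$ is a very ample$/Z$ divisor with $\deg_{A/Z}A\le r$ and $\deg_{A/Z}D\le r$, and
\item $t_1,\dots,t_n$ are coordinates.
\end{itemize}
Put
$$
r'=(6dr)^{3n2^n}.
$$
Then there are a commutative diagram
$$
\xymatrix{
(X',D')\ar[r]^\pi\ar[d]_{f'} & (X,D)\ar[d]^f\\
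(Z',E')\ar[r]^\mu & Z
}
$$
and a very ample$/Z'$ divisor $A'$ on $X'$ such that
\begin{enumerate}
\item $\pi$ and $\mu$ are projective and birational, $(Z',E')$ is log smooth, and $\mu$ is the identity if $Z$ is a smooth curve,
\item $f'$ is flat and toroidal, and factors as an adapted toroidal tower,
\item $\deg_{A'/Z'}A'\le r'$ and $\deg_{A'/Z'}D'\le r'$,
\item $\pi$ restricts to a quasi-finite morphism $X'\setminus D'\to X\setminus D$, and $D'$ contains the inverse image of $Z_0$,
\item $D'$ is the support of a Cartier divisor $G'\ge 0$ with $A'-G'$ ample$/Z'$, and
\item $A'-\pi^*A$ and $K_{X'}+D'$ are ample$/Z'$.
\end{enumerate}
\end{thm}

The base is not shrunk, and by flatness the bound on $A'$ holds on every fibre. Only one conclusion of \cite[Theorem 1.1]{B} is absent, namely that the steps of the tower are families of split nodal curves.
\bigskip

{\textbf{\sffamily{Towers of split nodal curves.}}}
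That conclusion can be restored at an exponential cost.

\begin{thm}\label{t-split}
There is an absolute constant $C$ with the following property. In the setting of Theorem \ref{t-main}, assume that $Z$ is a smooth curve and that $Z_0=\{z\}$ is a closed point. Put
$$
r'=\exp\big((2dr)^{C^n}\big).
$$
Then, after shrinking $Z$ around $z$, there are a diagram and a very ample$/Z'$ divisor $A'$ satisfying {\rm (2)--(6)} of Theorem \ref{t-main}, such that
\begin{itemize}
\item $\pi$ and $\mu$ are alterations of degree at most $r'$, and
\item the tower in {\rm (2)} is a good tower of families of split nodal curves.
\end{itemize}
\end{thm}

This contains all the conclusions of \cite[Theorem 1.1]{B} for $d\ge 2$.
\bigskip

{\textbf{\sffamily{Lower bounds.}}}
In the next statement, a \emph{model} is any diagram as in Theorem \ref{t-main}, over a neighbourhood of $z$, together with an ample$/Z'$ Cartier divisor $A'$, such that $\pi,\mu$ are alterations, $\pi^{-1}D\subseteq D'$, and $f'$ is projective and toroidal.

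\begin{thm}\label{t-lower}
Let $n\ge 1$, $d=n+1$, $r>2^n$, and $\ell=\lfloor (r-1)/2^n\rfloor$. Each of the following holds for some data as in Theorem \ref{t-split} with $Z=\A^1$ and $z=0$.
\begin{enumerate}
\item Every model which factors as an adapted toroidal tower has
$$
\deg_{A'/Z'}D'\ge \ell^{2^{n-1}}.
$$
If this tower is a good tower of families of split nodal curves, then also $\log_2\deg\mu\ge \ell^{2^{n-1}}$.
\item Every model which factors as a good tower of families of split nodal curves, adapted or not, has $\deg\mu\ge (\lfloor r/n\rfloor^n)!$.
\item Every model with $\pi,\mu$ birational has $\deg_{A'/Z'}A'\ge\lfloor r/(d+1)\rfloor^d$.
\end{enumerate}
\end{thm}

By (1), the exponent $3n2^n$ of $r$ in Theorem \ref{t-main} is optimal up to a factor $6n$. Likewise, for fixed $n$ and large $r$, the best bound in Theorem \ref{t-split} has the form $\exp(r^{2^{\Theta(n)}})$. By (2) and Theorem \ref{t-split}, for fixed $d\ge2$ and $r\to\infty$, the least constant in Birkar's original theorem satisfies
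$$
\log\log r'(d,r)\asymp \log r.
$$
In particular, no polynomial bound is possible there.

One question is left open. If no tower is required in Theorem \ref{t-main}, then over a curve we know only that the best exponent of $r$ lies between $d$ and $3n2^n$. We have not been able to decide whether it equals $d$.
\bigskip

{\textbf{\sffamily{Method.}}}
Following Bogomolov and Pantev \cite{BP}, we project repeatedly along lines and regard the branch locus as a set of marked points on a rational curve. The marked points are permuted by monodromy, and the quotient of the resulting stable family is usually not toroidal. In \cite{AdJ,AK} such quotients are repaired by torific blowups. We instead mark the roots of all derivatives of the defining polynomials. The quotient is then toroidal as it stands, and its log canonical divisor provides the polarisation.

Closing a set of polynomials under differentiation is an old device, going back to Thom's lemma and to Cohen \cite{Co}, and iterated resultants are the basis of Collins's cylindrical decomposition \cite{Col}. Doubly exponential lower bounds for that decomposition are due to Davenport and Heintz \cite{DH}, and Theorem \ref{t-lower}(1) is in the same spirit. Polynomial bounds for analytic cell decompositions were obtained by Binyamini and Novikov \cite{BN}. Generation of logarithmic forms by units is a feature of Tevelev's sch\"on varieties \cite{Te,LQ}. The splitting of nodes by auxiliary sections in Section 5 is an effective version of an idea of de Jong \cite{dJ}.

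%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Preliminaries}

\subsection{Couples and degrees}\label{ss-couples}
Our conventions are those of \cite{B}. Varieties are integral and quasi-projective. An \emph{alteration} is a generically finite surjective projective morphism. A \emph{couple} $(X,D)$ is a variety with a reduced Weil divisor, and we call $X^\circ=X\setminus D$ its \emph{interior}. A morphism of couples maps interior into interior. If $X\to Z$ is surjective and projective of relative dimension $n$, then $\deg_{A/Z}D$ is the intersection number $D\cdot A^{n-1}$ on the generic fibre.

For divisors on a projective variety, we write $N\preceq N'$ if $N'-N$ is linearly equivalent to an effective divisor. If $N_i\preceq N_i'$ and all these divisors are nef, then $N_1\cdots N_n\le N_1'\cdots N_n'$, as one sees by changing one factor at a time.

\subsection{Toroidal couples}
A couple $(X,D)$ is \emph{toroidal} if at each closed point $x$ there is an isomorphism
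$$
\widehat\cO_{X,x}\simeq k[[Q]][[y_1,\dots,y_l]]
$$
under which $D$ is the toric boundary. Here $Q$ is a finitely generated saturated monoid with no non-zero units. We put $M_x=Q^{\rm gp}$. A function which is invertible on the interior near $x$ is a unit times a monomial $\chi^q$, so it has a class $q\in M_x$. The variety $X$ is normal and Cohen--Macaulay, $(X,D)$ is lc, and $\Omega_X(\log D)$ is locally free with determinant $\cO_X(K_X+D)$. A dominant morphism of toroidal couples is \emph{toroidal} if it is toric in suitable formal coordinates at each closed point. See \cite{KKMS} and \cite[\S 3]{B}. We will use three known facts.

(T1) A dominant morphism $g\colon (X,D)\to(S,\Delta)$ of toroidal couples is toroidal if and only if
$$
g^*\Omega_S(\log\Delta)\to\Omega_X(\log D)
$$
is injective on the fibre at every closed point \cite[(3.5), (3.12)]{Ka}, \cite{De}. The cokernel is then locally free, and we denote it by $\Omega_{X/S}(\log)$. In particular, compositions of toroidal morphisms are toroidal.

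(T2) Let $(X,D)$ be toroidal, and let $X'$ be the normalisation of $X$ in a finite extension of $k(X)$. Assume that the extension is \emph{unramified over} $X^\circ$, that is, $X'$ is \'etale over $X^\circ$. Let $D'$ be the inverse image of $D$. Then $(X',D')$ is toroidal, and $\Omega_{X'}(\log D')$ is the pullback of $\Omega_X(\log D)$. For $x'$ over $x$, the lattice $M_x$ has finite index in $M_{x'}$, and $\widehat\cO_{X',x'}$ is obtained from $\widehat\cO_{X,x}$ by adjoining the monomials of $M_{x'}$ and normalising. If the extension is Galois of degree $e$, then $eM_{x'}\subseteq M_x$. This is the toroidal form of Abhyankar's lemma \cite[Theorem 7.6]{Il}.

(T3) A family of nodal curves $g\colon \cC\to S$ is \emph{split} if, in the fibre over every point $\eta$ of $S$, the nodes are $k(\eta)$-rational and the components are smooth and geometrically irreducible. Assume that $g$ is split, that $(S,\Delta)$ is toroidal, and that $g$ is smooth over $S^\circ$. Let $\mathcal B$ be the union of $g^{-1}\Delta$ and some disjoint sections lying in the smooth locus of $g$. Then $(\cC,\mathcal B)\to(S,\Delta)$ is toroidal \cite[Proposition 4.8]{B}. A sequence of morphisms of this kind is a \emph{good tower of families of split nodal curves} \cite[4.9]{B}.

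In (T3), the sheaf $\Omega_{\cC/S}(\log)$ is the relative dualising sheaf twisted by the sections. Let $c$ be a closed point over $s$, and put $R=\widehat\cO_{S,s}$. Then $\widehat\cO_{\cC,c}$ is $R[[x]]$, or $R[[x,y]]/(xy-\lambda)$ with $\lambda$ a monomial. If $c$ is a node, or lies on a section $x=0$, then $M_c=M_s\oplus\Z x$. Otherwise $M_c=M_s$.

\subsection{Extension of functions}

\begin{lem}\label{l-extend}
Let $(X,D)$ be toroidal. If $\lambda$ and $1-\lambda$ are invertible functions on $X^\circ$, then $\lambda$ extends to a morphism $X\to\PP^1$.
\end{lem}
\begin{proof}
It suffices to show that $\lambda$ or $1/\lambda$ lies in $\widehat\cO_{X,x}$, for each closed point $x$. Write $\lambda=u\chi^{a-c}$ and $1-\lambda=u'\chi^{b-c}$, with units $u,u'$ and $a,b,c\in Q$. Then
$$
u\chi^a+u'\chi^b=\chi^c.
$$
If $a=c$ or $b=c$, then $\lambda$ is regular. Otherwise, comparing the coefficients of $\chi^a$ and of $\chi^b$ gives $a\in b+Q$ and $b\in a+Q$. So $a=b$. Then $\chi^a$ divides $\chi^c$, and $1/\lambda$ is regular.
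\end{proof}

\subsection{Quotients}

The following is the standard fact on toroidal group actions \cite{AdJ}, in the form we need.

\begin{lem}\label{l-quotient}
Let a finite group $G$ act on a toroidal couple $(X,D)$. Assume that the stabiliser $G_x$ of each closed point $x$ acts trivially on the fibre of $\Omega_X(\log D)$ at $x$. Then $(X/G,D/G)$ is toroidal, and its sheaf of logarithmic differentials pulls back to $\Omega_X(\log D)$.
\end{lem}
\begin{proof}
The residue map sends this fibre onto $M_x\otimes k$, and its kernel has basis $dy_1,\dots,dy_l$. So $G_x$ acts trivially on $M_x$, and after averaging we may assume that the $y_i$ are invariant. For $q\in M_x$, the cocycle $g\mapsto g(\chi^q)/\chi^q$ is the product of a character and a cocycle with values in $1+\mathfrak m_x$, where $\mathfrak m_x$ is the maximal ideal of $\widehat\cO_{X,x}$. The latter cocycle is a coboundary because $1+\mathfrak m_x$ is uniquely divisible. Multiplying a basis of monomials by units, we may therefore assume that all monomials are eigenfunctions. The ring of invariants is then $k[[Q\cap M']][[y_1,\dots,y_l]]$ for a sublattice $M'\subseteq M_x$ of finite index. Both claims follow.
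\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Families of pointed rational curves}

This section constructs one step of the tower. The obstacle is illustrated by the roots of $(t-2)^m-s$ near $s=0$. The stable model has a component with coordinate $(t-2)/s^{1/m}$, on which monodromy acts by rotation. For the quotient to be toroidal, the centre of the rotation has to be marked, and this centre is the root of the $(m-1)$st derivative.

\begin{prop}\label{p-step}
Let $(S,\Delta)$ be a toroidal couple, and let $\cP\subset\cO(S^\circ)[t]$ be a finite set of non-zero polynomials. Assume that
\begin{itemize}
\item $\cP$ contains $t$, $t-1$, and the derivative of each of its members of positive degree,
\item the leading coefficients of its members are invertible, and
\item the union $\Sigma\subset\A^1_{S^\circ}$ of their zero sets, with its reduced structure, is \'etale over $S^\circ$.
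\end{itemize}
Then $\A^1_{S^\circ}\setminus\Sigma$ is the interior of a toroidal couple $(Y,B)$ such that
\begin{enumerate}
\item the projection extends to a surjective projective toroidal morphism $(Y,B)\to(S,\Delta)$ with one-dimensional fibres, which is $\PP^1_{S^\circ}$ over $S^\circ$, and $t$ extends to a morphism $Y\to\PP^1$,
\item $\omega=\Omega_{Y/S}(\log)$ is ample$/S$ and is generated by the sections $dP/P$, $P\in\cP$, and
\item if $m$ bounds the degree of $\Sigma\to S^\circ$ and the degrees of the members of $\cP$, then for each closed point $y$ over $s$, the lattice $(m!)^2M_y$ lies in the subgroup generated by $M_s$ and the classes of the $P\in\cP$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.}
Let $\tilde S$ be the normalisation of $S$ in the splitting field of $\Sigma$, and let $G$ be the Galois group. By (T2), we get a toroidal couple $(\tilde S,\tilde\Delta)$. The distinct roots $z_1,\dots,z_h$ of the members of $\cP$ are regular on $\tilde S^\circ$, and their differences are invertible there. Together with $\infty$ they define a morphism $\tilde S^\circ\to M_{0,h+1}$.

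Each cross-ratio of four of these points extends to a morphism $\tilde S\to\PP^1$ by Lemma \ref{l-extend}. The cross-ratios embed $\overline M_{0,h+1}$ as a closed subvariety of a product of projective lines \cite{GHP}. So we get a morphism $\tilde S\to\overline M_{0,h+1}$. Let $\cC\to\tilde S$ be the pullback of the universal curve. This family is split, since the nodes and components of a fibre are determined by the partitions which they induce on the marked points. Let $\mathcal B$ be the union of the sections and the inverse image of $\tilde\Delta$. By (T3), $(\cC,\mathcal B)\to(\tilde S,\tilde\Delta)$ is toroidal. The sheaf $\tilde\omega=\Omega_{\cC/\tilde S}(\log)$ is ample$/\tilde S$ by stability. The group $G$ permutes the $z_a$, and so acts on $(\cC,\mathcal B)$.

\emph{Step 2.}
Each $P\in\cP$ is invertible on $\cC^\circ$, so $dP/P$ is a $G$-invariant section of $\tilde\omega$. We show that these sections generate $\tilde\omega$.

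Let $\Gamma$ be a component of the fibre over a closed point $\tilde s$. Choose an arc $\Spec k[[\sigma]]\to\tilde S$ through $\tilde s$ whose generic point maps to $\tilde S^\circ$, and restrict the family to it. The $z_a$ become distinct elements of $k((\sigma))$. By stability, there are $a\ne b$ such that $\Gamma$ separates $z_a,z_b,\infty$. The function
$$
x=\frac{t-z_a}{z_b-z_a}
$$
identifies $\Gamma$ with $\PP^1$. The special points of $\Gamma$, that is, its nodes and marked points, are $\infty$ and the reductions of those values $x(z_l)$ which lie in $k[[\sigma]]$. The sheaf $\tilde\omega|_\Gamma$ consists of the forms with at most simple poles at the special points.

Write $P\in\cP$ as a polynomial in $x$, scale it to be primitive in $k[[\sigma]][x]$, and let $\overline P\in k[x]$ be its reduction. The roots of $\overline P$ are special points, and
$$
(dP/P)|_\Gamma=d\overline P/\overline P.
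$$
Each finite special point is a root of some $\overline P$. The corresponding form has a pole at that point and at $\infty$, so it generates $\tilde\omega$ at both.

It remains to treat the other points of $\Gamma$. If $\deg\overline P\ge1$, then the reduction of $\partial P/\partial t$ is a non-zero multiple of the derivative of $\overline P$, as the characteristic is zero. Since $\cP$ is closed under differentiation, some $P\in\cP$ has $\deg\overline P=1$. For this $P$, the form $d\overline P/\overline P=dx/(x-\alpha)$ does not vanish at any non-special point.

\emph{Step 3.}
Put $(Y,B)=(\cC/G,\mathcal B/G)$. Its interior is $\A^1_{S^\circ}\setminus\Sigma$. Let $c\in\cC$ be a closed point. The fibre of $\Omega_\cC(\log\mathcal B)$ at $c$ is an extension of the fibre of $\tilde\omega$ by a fibre of $\Omega_{\tilde S}(\log\tilde\Delta)$. The stabiliser $G_c$ acts trivially on the former by Step 2, and on the latter because it is pulled back from $S$. As $G_c$ is finite, it acts trivially on the extension.

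By Lemma \ref{l-quotient}, $(Y,B)$ is toroidal and $\Omega_Y(\log B)$ pulls back to $\Omega_\cC(\log\mathcal B)$. By (T1), $(Y,B)\to(S,\Delta)$ is toroidal, and $\omega$ pulls back to $\tilde\omega$. Since $\cC\to Y$ is finite and surjective, (2) follows. The function $t$ extends by Lemma \ref{l-extend}, and the rest of (1) is clear.

\emph{Step 4.}
Let $c\in\cC$ lie over $y$ and $\tilde s$. We have $m!M_{\tilde s}\subseteq M_s$ by (T2). If $c$ is not special, then $M_c=M_{\tilde s}$. If $c$ is special, then $M_c/M_{\tilde s}\simeq\Z$, and the class of $P$ in this group is, up to sign, the residue of $dP/P$ at $c$ along a branch. By Step 2, for some $P$ this is a non-zero integer of absolute value at most $m$. Since $M_y\subseteq M_c$, we get (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Birational toroidalisation of fibrations}

In this section we prove Theorem \ref{t-main}. We keep its assumptions, and write
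$$
K=k(Z),\qquad K_j=K(t_1,\dots,t_j),\qquad F=k(X).
$$
The generic fibre of $f$ is denoted by $X_K$. The \emph{partial degrees} of a polynomial are its degrees in the individual variables.

\subsection{The initial polynomials}\label{ss-initial}
Let $u\in F^*$ be a ratio of two sections of $eA$ on $X_K$, and let $\Phi_u\in K[t_1,\dots,t_n,T]$ be the irreducible polynomial with $\Phi_u(t,u)=0$. On a birational model of $X_K$ where $t_i$ and $u$ define morphisms to $\PP^1$, let $N_i$ and $N_u$ be the pullbacks of a point. These divisors are nef, $N_i\preceq A$, and $N_u\preceq eA$. Each partial degree of $\Phi_u$ is at most the intersection number of the divisors attached to the other $n$ variables. By \ref{ss-couples},
$$
[F:K_n]=N_1\cdots N_n\le r,\qquad \deg_T\Phi_u\le r,\qquad \deg_{t_i}\Phi_u\le er.
$$

We make the following choices.
\begin{itemize}
\item Choose a Cartier divisor $H$ on $Z$ with $A+f^*H$ very ample, and general sections $s_0,\dots,s_d$ of it. They have no common zero, so they define a finite morphism $X\to\PP^d\times Z$.
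\item Write $t_j=a_j/b_j$, where $a_j,b_j$ are sections of $A$ on $X_K$.
\item Choose a non-zero section $g$ of $rA$ on $X_K$ vanishing on $D_K$. To find one, take a finite linear projection $X_K\to\PP^n_K$ and pull back a form of degree $r$ vanishing on the image of $D_K$.
\item Choose a section $s$ of $A$ on $X_K$ such that $y=s/s_0$ generates $F$ over $K_n$. This is possible since such ratios form a $K$-vector space which generates $F$.
\end{itemize}
Let $\mathcal U$ be the set of the functions
$$
s_i/s_0\ \ (1\le i\le d),\qquad (s_i-s_j)/s_0\ \ (0\le i<j\le d),\qquad b_j/s_0\ \ (1\le j\le n),
$$
together with $g/s_0^r$. Let $\cQ\subset K[t_1,\dots,t_n]$ consist of $\Res_T(\Phi_y,\partial\Phi_y/\partial T)$ and of the leading and constant coefficients in $T$ of the $\Phi_u$, $u\in\mathcal U$. Then $|\cQ|\le d^2+5d+3\le9d^2$, and the members of $\cQ$ are non-zero with partial degrees at most $2r^2$.

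\subsection{Systems of polynomials}\label{ss-system}
Let $P,P'\in K[t_1,\dots,t_j]$ be non-zero, with $PP'$ involving $t_j$. Let $R$ be the product of the distinct irreducible factors of $PP'$, and put
$$
\rho(P,P')=\Res_{t_j}(R,\partial R/\partial t_j)\in K[t_1,\dots,t_{j-1}].
$$
Up to sign, this is the product of the leading coefficient and the discriminant of $R$, and it is non-zero. If the partial degrees of $P,P'$ are at most $\delta$, then those of $\rho(P,P')$ are at most $8\delta^2$.

A \emph{system} is a sequence of finite sets $\cP_j\subset K[t_1,\dots,t_j]\setminus\{0\}$, $1\le j\le n$, such that
\begin{itemize}
\item $\cP_j$ contains $t_j$, $t_j-1$, and all non-zero $t_j$-derivatives of its members,
\item for $j\ge2$, the set $\cP_{j-1}$ contains $\rho(P,P')$ for all $P,P'\in\cP_j$ for which it is defined, and
\item $\cP_n$ contains $\cQ$.
\end{itemize}

Given a system, choose a non-empty smooth affine open set $Z^\circ\subseteq Z\setminus Z_0$. We take it so small that all the polynomials, factorisations and sections above are defined over $Z^\circ$, that their non-zero coefficients are invertible on $Z^\circ$, and that the same holds for the elements $\rho(P,P')\in K^*$ with $P,P'\in\cP_1$. We also require $g$ to vanish on the part of $D$ over $Z^\circ$. Put
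$$
U_0=Z^\circ,\qquad U_j=\{P\neq 0\ \text{for all}\ P\in\cP_j\}\subset\A^1_{U_{j-1}}.
$$
The resultants $\rho(P,P')$ attached to $\cP_j$ are invertible on $U_{j-1}$. So the members of $\cP_j$ have invertible leading coefficients, and the irreducible components of their zero sets are \'etale over $U_{j-1}$ and pairwise disjoint.

Choose a projective birational morphism $Y_0\to Z$ and a log smooth couple $(Y_0,B_0)$ with interior $Z^\circ$. If $Z$ is a smooth curve, take $Y_0=Z$. Applying Proposition \ref{p-step} $n$ times, we obtain a toroidal tower
$$
(Y_n,B_n)\to\cdots\to(Y_0,B_0)
$$
with interiors $U_j$, in which $t_j$ defines a morphism $Y_j\to\PP^1$. We write $\omega_j=\Omega_{Y_j/Y_{j-1}}(\log)$.

The extension $F/K_n$ is unramified over $U_n$, because the leading coefficient and the discriminant of $\Phi_y$ are invertible there. The next result allows further extensions, which will be needed in Section 5.

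\begin{prop}\label{p-model}
Fix a system as above, and put
$$
c_i=\sum_{j\ge i}\ \sum_{P\in\cP_j}\deg_{t_i}P.
$$
Let $F'\supseteq F$ be a finite extension of $K_n$ unramified over $U_n$. Let $X'$ be the normalisation of $Y_n$ in $F'$, and let $D'$ be the inverse image of $B_n$. Then
\begin{enumerate}
\item $(X',D')\to(Y_0,B_0)$ is flat and toroidal, and $K_{X'}+D'$ is ample$/Y_0$,
\item $X'\dashrightarrow X$ is a projective morphism $\pi$, which restricts to a quasi-finite morphism $X'\setminus D'\to X\setminus D$,
\item there are a very ample$/Y_0$ divisor $A'$ and a Cartier divisor $G'\ge0$ with support $D'$ such that $A'-G'$ and $A'-\pi^*A$ are ample$/Y_0$, and
\item $\deg_{A'/Y_0}D'\le\deg_{A'/Y_0}A'\le [F':F]\cdot r\cdot n!\prod_{i=1}^n(1+(n+3)c_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.}
By (T1) and (T2), the morphism $p\colon (X',D')\to(Y_0,B_0)$ is toroidal. It is flat since $X'$ is Cohen--Macaulay, $Y_0$ is smooth, and all fibres have dimension $n$. Let $L$ be the sum of the pullbacks of the $\omega_j$ to $X'$. Then
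$$
L\sim K_{X'}+D'-p^*(K_{Y_0}+B_0),
$$
and $L$ is globally generated by Proposition \ref{p-step}(2). Suppose a curve $\Gamma\subset X'$ is contracted by $p$, and let $j$ be least such that the image of $\Gamma$ in $Y_j$ is a curve. This image lies in a fibre of $Y_j\to Y_{j-1}$, so $\omega_j$ is positive on it. Thus $L\cdot\Gamma>0$. Being globally generated, $L$ is therefore ample$/Y_0$. This proves (1).

\emph{Step 2.}
For $u\in\mathcal U$, the leading and constant coefficients of $\Phi_u$ are invertible on $U_n$. So $u$ and $1/u$ are integral over $\cO(U_n)$, and $u$ is invertible on $X'^\circ$. By Lemma \ref{l-extend}, each ratio $s_i/s_j$ defines a morphism $X'\to\PP^1$. Hence, at each point of $X'$, one of the $s_i$ divides all the others, and $(s_0:\dots:s_d)$ defines a morphism $X'\to\PP^d$. As $X$ is finite over $\PP^d\times Z$ and $X'$ is normal, we get a morphism $\pi\colon X'\to X$. It is projective because $X'\to Z$ is.

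The sections $\pi^*s_i$ have no common zero, and the $s_i/s_0$ are regular on $X'^\circ$. So $s_0$ does not vanish on $\pi(X'^\circ)$, and hence neither do $g$ and the $b_j$. Thus $\pi(X'^\circ)$ misses $D$, and the $t_j$ are regular near it. The finite morphism $X'^\circ\to U_n$ is given by $f\pi$ and the $\pi^*t_j$, so $\pi$ is quasi-finite on $X'^\circ$. This proves (2).

\emph{Step 3.}
Consider the three sections
$$
\frac{dt_j}{t_j},\qquad \frac{dt_j}{t_j-1},\qquad \frac{dt_j}{t_j-1}-\frac{dt_j}{t_j}=\frac{dt_j}{t_j(t_j-1)}
$$
of $\omega_j$. None of them vanishes on $U_j$. On the generic fibre of $Y_j\to Y_{j-1}$, the first vanishes at all marked points other than $0,\infty$, the second vanishes at $0$, and the third vanishes at $\infty$. Let $G'$ be the sum of $p^*B_0$ and the pullbacks of the zero divisors of all these sections. Then $G'$ is effective and Cartier, $\Supp G'=D'$, and $G'\sim 3L+p^*B_0$. Put
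$$
A'=\pi^*A+(n+3)L.
$$
Both $A'-G'$ and $A'-\pi^*A$ are ample$/Y_0$.

\emph{Step 4.}
We show that $A'$ is very ample$/Y_0$. For small rational $\epsilon>0$, the pair $(X',D'-\epsilon G')$ is klt, and
$$
K_{X'}+D'-\epsilon G'\sim_\Q(1-3\epsilon)L\quad\text{over } Y_0.
$$
By Kawamata--Viehweg vanishing, $R^ip_*\cO_{X'}(\pi^*A+aL)=0$ for $i>0$ and $a\ge1$. Put $M=A'-L$. Since the fibres have dimension $n$, we get
$$
R^ip_*\cO_{X'}(M-iL)=0\quad\text{for all } i>0.
$$
Let $\phi\colon X'\to\PP^N\times Y_0$ be a finite morphism defined by sections of $L$. By relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{La}, the sheaf $\phi_*\cO_{X'}(M)$ is globally generated over $Y_0$. So, locally over $Y_0$, the sections of $M$ together with $\phi$ define a closed immersion into a product of two projective spaces. By the Segre embedding, $A'=M+L$ is very ample$/Y_0$. This proves (3).

\emph{Step 5.}
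We now work on the generic fibres over $Y_0$. The morphism $(t_1,\dots,t_n)$ from $Y_{n,K}$ to $(\PP^1_K)^n$ is birational. The pushforward of $B_n$ is the union of the divisors $t_i=\infty$ and the zero sets of the members of the $\cP_j$. So the pushforward of the nef divisor $K_{Y_n}+B_n$ has degree at most $c_i$ in the $i$th variable. By the negativity lemma,
$$
L\preceq\sum c_iN_i\quad\text{on } X'_K,
$$
where $N_i$ is the pullback of a point by $t_i$. We have $N_i^2=0$ and $N_i\preceq\pi^*A$. So any product of $n$ divisors taken from $\pi^*A,N_1,\dots,N_n$ is at most $[F':F]\,r$, and it is zero if some $N_i$ is repeated. Therefore
$$
A'^n\le\Big(\pi^*A+(n+3)\sum c_iN_i\Big)^n\le[F':F]\cdot r\cdot n!\prod(1+(n+3)c_i).
$$
Finally, $D'\cdot A'^{n-1}\le G'\cdot A'^{n-1}\le A'^n$.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem \ref{t-main}]
Take the smallest system, constructed by descending induction on $j$ starting from $\cQ$. Apply Proposition \ref{p-model} with $F'=F$, and put $(Z',E')=(Y_0,B_0)$. The tower
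$$
(X',D')\to(Y_{n-1},B_{n-1})\to\cdots\to(Y_0,B_0)
$$
is adapted, and all assertions except (3) follow.

For (3), let $p_j=|\cP_j|$, and put $\delta_n=2r^2$ and $\delta_{j-1}=8\delta_j^2$. By \ref{ss-system}, $\delta_j$ bounds the partial degrees of the members of $\cP_j$. Put $\beta=(6dr)^2$. Then $8\delta_n\le\beta$ and $p_n\le9d^2(2r^2+1)+3\le\beta$. Moreover
$$
8\delta_{j-1}=(8\delta_j)^2,\qquad p_{j-1}\le p_j^2(\delta_{j-1}+1)+3\le 8\delta_{j-1}\,p_j^2.
$$
By induction on $i$,
$$
8\delta_{n-i}\le\beta^{2^i},\qquad p_{n-i}\le\beta^{(i+1)2^i}.
$$
So $c_{n-i}\le\sum_{j\ge n-i}p_j\delta_j\le\frac14\beta^{(i+2)2^i}$, and hence
$$
1+(n+3)c_{n-i}\le2n\,\beta^{(i+2)2^i}.
$$
Since $\sum_{i=0}^{n-1}(i+2)2^i=n2^n$, Proposition \ref{p-model}(4) gives
$$
\deg_{A'/Z'}A'\le r\cdot n!\,(2n)^n\beta^{n2^n}\le\beta^{n+n2^n}\le(6dr)^{3n2^n}.\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
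\section{\bf Effective towers of split nodal curves}

We obtain a good tower by normalising the $Y_j$ in suitable Galois extensions. The curves in this tower may have exponentially large genus, so splitting their nodes one at a time would be too expensive. We use the Galois action to split them all with polynomially many sections.

\begin{proof}[Proof of Theorem \ref{t-split}]
The symbols $C_0,C_1,\dots$ denote absolute constants.

\emph{Step 1.}
We enlarge the system used in Section 4. Suppose that $\cP_j$ has been constructed. Let $q_j$ be the product of the distinct irreducible factors of its members, and let $z_1,\dots,z_h\in\overline{K_{j-1}}$ be the roots of $q_j$ as a polynomial in $t_j$. Fix a general $\gamma\in k^*$, and for $b,c\ne a$ consider the points
$$
w_{abc}=z_a\pm\gamma\sqrt{(z_b-z_a)(z_c-z_a)}.
$$
The product
$$
\prod_{a,\,b\ne a,\,c\ne a,\,l}\big((z_l-z_a)^2-\gamma^2(z_b-z_a)(z_c-z_a)\big)
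$$
is non-zero and symmetric in the roots, of degree at most $2h^4$. After multiplication by the $2h^4$th power of the leading coefficient of $q_j$, it becomes a polynomial $R_j$ of degree at most $2h^4$ in the coefficients of $q_j$. For $j\ge2$, we add $R_j$ to the resultants from which $\cP_{j-1}$ is built. For $j=1$, we choose $Z^\circ$ so that $R_1$ is invertible on it. In this way the points $w_{abc}$ never meet the points $z_l$ over $U_{j-1}$.

Suppose $m_j\ge2$ bounds both $|\cP_j|$ and the partial degrees of the product of the members of $\cP_j$. Then $m_j^{C_0}$ does the same for $\cP_{j-1}$. So there is an integer $m$, with $\max(n,r)\le m\le(6dr)^{C_1^n}$, which does this for all $j$.

Shrinking $Z$ around $z$, and $Z^\circ$ with it, we may assume that $Z^\circ=Z\setminus\{z\}$ and that $z$ is the divisor of a regular function $\tau$. Then $(Y_0,B_0)=(Z,z)$. By Proposition \ref{p-step}(3) and induction, for each closed point $y\in Y_j$,
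\begin{equation}\label{eq-units}
(m!)^{2j}M_y\subseteq\langle\,\tau,\ \cP_1,\dots,\cP_j\,\rangle,
\end{equation}
where the right-hand side is the subgroup generated by the classes of these functions.

\emph{Step 2.}
We define Galois extensions $F_j/K_j$, unramified over $U_j$, inside an algebraic closure of $F$. Write $e_j=[F_j:K_j]$. Let $F_n$ be the Galois closure of $F$, so that $e_n\le r!$. Given $F_j$, let $\Gamma_j$ be the smooth projective curve over $K_{j-1}$ with function field $F_j$. Let $F_{j-1}$ be generated over $K_{j-1}$ by
\begin{itemize}
\item[(i)] the $z_a$ and the square roots of their differences,
\item[(ii)] the fields of definition of all geometric points of $\Gamma_j$ at which $t_j$ takes one of the values $\infty$, $z_a$, $w_{abc}$, and
\item[(iii)] the $\kappa_j$th roots of $\tau$ and of the members of $\cP_1,\dots,\cP_{j-1}$, where $\kappa_j=e_j(m!)^{2j}$.
\end{itemize}
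This extension is Galois. It is unramified over $U_{j-1}$. Indeed, in (i) and (iii) we adjoin the roots of a polynomial with invertible discriminant and leading coefficient, and roots of invertible functions. In (ii), the $w_{abc}$ lie in $U_j$, over which $F_j$ is unramified. Near $\infty$ and the $z_a$, the normalisation of $\PP^1_{U_{j-1}}$ in $F_j$ is formally given by extracting a root of the equation of the marked point, by (T2). So the reduced inverse image of the marked points is \'etale over $U_{j-1}$.

The group of $F_j/K_j$ acts transitively on each geometric fibre of $t_j\colon\Gamma_j\to\PP^1$. Once one point of a fibre is rational, so are all the others. Hence each value in (ii) multiplies the degree by at most $e_j$, and
\begin{equation}\label{eq-degree}
e_{j-1}\le m!\,2^{m^2}\,e_j^{\,2m^3+m+1}\,\kappa_j^{\,nm+1}.
\end{equation}
Put $F_j'=F_0F_1\cdots F_j$. Let $X_j'$ be the normalisation of $Y_j$ in $F_j'$, and let $D_j'$ be the inverse image of $B_j$. By (T1) and (T2), these couples form an adapted toroidal tower.

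\emph{Step 3.}
Fix $j\ge1$ and put $S'=X'_{j-1}$ and $e=e_j$. We show that $X_j'\to S'$ is a family of nodal curves. Let $\cC\to\tilde S$ be the stable family used in Proposition \ref{p-step} to construct $Y_j\to Y_{j-1}$. By (i), $S'$ maps to $\tilde S$. Put $\cC'=\cC\times_{\tilde S}S'$. It is toroidal by (T3), and $X_j'$ is its normalisation in the Galois extension $F_j'$ of $k(\cC')=F'_{j-1}(t_j)$.

Take a closed point of $X_j'$ with lattice $M$, and let $c',c,s',\tilde s,s$ be its images in $\cC',\cC,S',\tilde S,Y_{j-1}$. We have $m!M_{\tilde s}\subseteq M_s$. By (\ref{eq-units}) and (iii), it follows that
$$
M_{\tilde s}\subseteq eM_{s'}.
$$
By (T2), the extension $F_j$ is formally contained in the one generated by the $e$th roots of the monomials of $Y_j$. Hence
$$
M_{c'}\subseteq M\subseteq M_{c'}+\tfrac1eM_c.
$$
If $c'$ is not special, this gives $M=M_{s'}$. Otherwise it gives
$$
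M_{s'}\oplus\Z x\subseteq M\subseteq M_{s'}\oplus\tfrac1e\Z x,
$$
so $M=M_{s'}\oplus\frac1b\Z x$ for a divisor $b$ of $e$. Put $R=\widehat\cO_{S',s'}$. The completed local ring of $X_j'$ is thus
$$
R[[x]],\qquad R[[x^{1/b}]],\qquad\text{or}\qquad R[[x',y']]/(x'y'-\lambda^{1/b}),
$$
according as $c'$ is non-special, marked, or a node $xy=\lambda$. In the last case $x'^b=x$ and $y'^b=y$, and $\lambda^{1/b}\in R$ because the class of $\lambda$ lies in $M_{\tilde s}$.

So $X_j'\to S'$ is flat with nodal fibres, and smooth over the interior. Its nodes are the points over the nodes of $\cC'$, and the horizontal part of $D_j'$ is \'etale over $S'$ and lies in the smooth locus. By (ii), this horizontal part is a disjoint union of sections. Since a section exists and $S'$ is normal, the fibres are geometrically connected.

\emph{Step 4.}
We show that $X_j'\to S'$ is split. Let $\eta$ be any point of $S'$, and let $\nu$ be a node of $\cC'_\eta$. Choose $a,b,c$ so that the component through $\nu$ farther from $\infty$ separates $z_a,z_b,\infty$, and the other one separates $z_a,z_c,\infty$. Forgetting all marked points other than $z_a,z_b,z_c,\infty$ is an isomorphism near $\nu$. Hence the functions
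$$
x=\frac{z_b-z_a}{t_j-z_a},\qquad y=\frac{t_j-z_a}{z_c-z_a}
$$
identify a neighbourhood of $\nu$ with an open subset of $\{xy=\lambda\}$, where $\lambda=(z_b-z_a)/(z_c-z_a)$ is regular and vanishes at $\eta$. The point $w_{abc}$ is given by $x=\gamma^{-1}\sqrt\lambda$ and $y=\gamma\sqrt\lambda$. So it extends near $\eta$ to a section of $\cC'$ through $\nu$.

By (ii), this section lifts to $X_j'$ over the generic point of $S'$. The lift extends near $\eta$, because $X_j'\to\cC'$ is finite and $S'$ is normal. So some point over $\nu$ is $k(\eta)$-rational. The Galois group of $X_j'\to\cC'$ is transitive on the points over $\nu$, so all of them are rational.

The two branches at a node of the fibre over $\eta$ map to different components of $\cC'_\eta$. So the geometric components of this fibre are smooth. Let $\Gamma$ be one of them, lying over a component $\Gamma_0$ of $\cC'_\eta$. It contains a point over a special point of $\Gamma_0$. This point is rational, and $\Gamma$ is the only component over $\Gamma_0$ which passes through it. So $\Gamma$ is defined over $k(\eta)$. We have shown that the $(X_j',D_j')$ form a good tower of families of split nodal curves.

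\emph{Step 5.}
By (\ref{eq-degree}), we have $1+\log e_{j-1}\le m^{C_2}(1+\log e_j)$. Therefore
$$
\log[F_n':K_n]\le\sum_{j=0}^n\log e_j\le m^{C_3n}.
$$
Put $(X',D')=(X_n',D_n')$ and $(Z',E')=(X_0',D_0')$, and apply Proposition \ref{p-model} with $F'=F_n'$. Divisors which are ample or very ample over $Z$ remain so over $Z'$, and relative degrees over $Z'$ do not exceed those over $Z$. As $c_i\le nm$, the numbers $\deg\pi$, $\deg\mu$, $\deg_{A'/Z'}A'$ and $\deg_{A'/Z'}D'$ are all at most $\exp(m^{C_4n})$. This is at most $\exp((2dr)^{C^n})$ for a suitable absolute constant $C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf Lower bounds}

\subsection{Collisions of marked points}

\begin{lem}\label{l-collision}
Let $(Y,B)\to(S,\Delta)$ be a surjective projective toroidal morphism with one-dimensional fibres. Then $Y^\circ\to S^\circ$ is surjective. Moreover, let $t\colon Y\to\PP^1$ be a morphism which is non-constant on the generic fibre, and let $\alpha\ne\alpha'$ be regular functions on $S^\circ$. If $t-\alpha$ and $t-\alpha'$ are invertible on $Y^\circ$, then $\alpha-\alpha'$ is invertible on $S^\circ$.
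\end{lem}
\begin{proof}
Forms pulled back from $S^\circ$ have no residues. So (T1) shows that, over $S^\circ$, the lattices $M_y$ have rank at most one, the morphism is smooth, and $B$ is \'etale. This gives the first claim.

Suppose that $\alpha(s)=\alpha'(s)$ at a closed point $s\in S^\circ$. The morphism $Y\to S\times\PP^1$ is projective and dominant, so there is a point $y$ over $s$ with $t(y)=\alpha(s)$. The zero divisors of $t-\alpha$ and $t-\alpha'$ pass through $y$ and lie in $B$, which is smooth at $y$. So both functions vanish on the component of $B$ through $y$. This component dominates $S$, so $\alpha=\alpha'$, a contradiction.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{t-lower}]
Let $\tau$ be the coordinate on $Z=\A^1$. In each example, $A$ is the hyperplane class.

(1) Let $X=\PP^n\times Z$, with affine coordinates $t_1,\dots,t_n$. Number the sign vectors $\epsilon=(\epsilon_2,\dots,\epsilon_n)\in\{\pm1\}^{n-1}$ from $0$ to $2^{n-1}-1$. If $\epsilon$ has number $i$, put $I_\epsilon=\{0,\ell^i,\dots,(\ell-1)\ell^i\}$. Let $D$ be the union of the hyperplane at infinity and the quadrics
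$$
t_1^2-\tau+\epsilon_2t_2+\dots+\epsilon_nt_n=a,\qquad a\in I_\epsilon.
$$
Then $\deg_{A/Z}D=2^n\ell+1\le r$.

Take a model with an adapted toroidal tower, and let $U_j'$ be the interior of $X_j'$. The morphisms $U_n'\to U_j'$ are surjective by Lemma \ref{l-collision}, so $t_1,\dots,t_j$ are regular on $U_j'$. For $j\ge2$, put
$$
\psi=t_1^2-\tau+\epsilon_2t_2+\dots+\epsilon_{j-1}t_{j-1}.
$$
If $\psi+t_j-a$ and $\psi-t_j-a'$ are invertible on $U_j'$, then $\psi-(a+a')/2$ is invertible on $U_{j-1}'$, by Lemma \ref{l-collision}. The equations of the quadrics are invertible on $U_n'$. By descending induction, $t_1^2-\tau-b$ is invertible on $U_1'$ whenever
$$
b=2^{1-n}\sum_\epsilon a_\epsilon,\qquad a_\epsilon\in I_\epsilon.
$$
By uniqueness of expansions in base $\ell$, there are $\ell^{2^{n-1}}$ such numbers $b$.

For each $b$, the function $t_1^2-\tau-b$ has a zero on the generic fibre of $X_1'\to Z'$. This gives a horizontal component of $D_1'$, and different $b$ give different components. Their inverse images in $X'$ contain distinct horizontal components of $D'$, each of positive relative degree. So $\deg_{A'/Z'}D'\ge\ell^{2^{n-1}}$.

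If the tower is good, then the horizontal components of $D_1'$ are sections over $Z'$. So $k(Z')$ contains all the $\sqrt{\tau+b}$. These generate an extension of $k(\tau)$ of degree $2^{\ell^{2^{n-1}}}$.

(2) Let $X=\PP^n\times Z$ and $l=\lfloor r/n\rfloor$. Let $D$ consist of $n-1$ general constant hypersurfaces of degree $l$, together with a general pencil $G_0+\tau G_1=0$ of degree $l$. The constant hypersurfaces cut out a smooth connected curve, on which the pencil defines a simply branched cover of $\PP^1$ of degree $l^n$. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Thus, on the geometric generic fibre, the $n$ hypersurfaces meet transversally in $l^n$ points, whose splitting field has degree $(l^n)!$ over $k(Z)$. It suffices to show that each such point $p$ is rational over $k(Z')$.

We work on the geometric generic fibres over $Z'$. Let $x_1,\dots,x_n$ be local equations of the hypersurfaces at $p$. Take a monomial valuation centred at $p$ for which the $x_i$ have $\Q$-linearly independent values, and extend it to the function field of the fibre of $X'$. It has rational rank $n$, so its centre is a closed point $p'$, which maps to $p$. The $x_i$ are invertible on the interior near $p'$. Their classes in $M_{p'}$ are independent, since otherwise a non-trivial monomial in them would be a unit at $p'$. So $M_{p'}$ has rank $n$.

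By (T3), this rank grows by at most one at each step of a good tower, and it grows only at nodes and marked points. Hence every image of $p'$ in the tower is a node or a marked point of the fibre containing it. Since the families are split, these images are successively rational over $k(Z')$. So $p'$ and $p$ are rational over $k(Z')$.

(3) Let $l=\lfloor r/(d+1)\rfloor$, and let $q$ be a polynomial in one variable of degree $l$ with simple roots. Let $X\subset\PP^d\times Z$ be the closure of
$$
q(x_1)^{d+1}+\dots+q(x_d)^{d+1}=\tau^{d+1},
$$
and let $D=0$. The left-hand side has squarefree leading form, so $X$ is a variety. Its relative degree is $(d+1)l\le r$.

There are $l^d$ points at which $\tau$ and all the $q(x_i)$ vanish. At each of them, $X$ is formally the cone over the Fermat hypersurface of degree $d+1$ in $\PP^d$, which has trivial canonical class. Blowing up these points gives $l^d$ prime divisors over $X$ which are not uniruled.

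On the other hand, a prime divisor exceptional over a toroidal variety is uniruled. For a divisor on a toroidal resolution, this holds because the components of its general fibres over its centre are toric varieties of positive dimension. For a divisor exceptional over a smooth variety, it is Abhyankar's theorem \cite[Theorem VI.1.2]{Ko}. So if $\pi$ is birational, all $l^d$ divisors are components of the fibre of $X'$ over $0$. By flatness, $\deg_{A'/Z'}A'$ is the degree of this fibre, which is at least $l^d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
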